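\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand{\st}[1]{\subsubsection{\bf #1}}
\newenvironment{dm}{\par\smallskip{\it Proof:}}{\qed\medskip}
\newcommand{\T}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gG}{\mathfrak G}
\newcommand{\ga}{\mathfrak a}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}\,}

\begin{document}

\title[Relative matched pairs of locally compact groups]{Relative matched pairs of locally compact groups, depth two inclusions and measured quantum groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46L37, 46L55, 46L67, 22D25}
\keywords{Subfactors, measured quantum groupoids, relative matched pairs.}

\begin{abstract}
Let $H,K$ be locally compact subgroups of a group acting strictly outerly on a factor $P$. We determine when the inclusion $P^H\subset P\rtimes K$ has depth two, and when it is moreover regular. The second case occurs exactly for relative matched pairs, and we describe the associated measured quantum groupoids by a double groupoid. The two conditions differ: we obtain an irreducible depth two inclusion of hyperfinite $II_\infty$ factors which has an operator valued weight, but is not a crossed product by a locally compact quantum group.
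\end{abstract}

\maketitle

\section{Introduction}

The symmetries of a depth two inclusion of von Neumann algebras form a quantum groupoid. For subfactors of finite index this is due to D.~Nikshych and L.~Vainerman \cite{NV}. In infinite index, M.~Enock and J.-M.~Vallin \cite{EV}, \cite{E1} obtain a measured quantum groupoid in the sense of F.~Lesieur \cite{L}. They assume a regularity condition, which M.~Enock and R.~Nest \cite{EN} had introduced for irreducible inclusions.

Explicit examples come from the subfactors $R^H\subset R\rtimes K$ of D.~Bisch and U.~Haagerup \cite{BH}, see also \cite{HS}, \cite{BDG}. For a finite group $G=HK$, Vallin \cite{Val1} proved that this inclusion has depth two, whatever $H\cap K$ is. He identified its two quantum groupoids with those of a double groupoid, a construction close to \cite{AN}. In the locally compact setting, the results known to us require a trivial intersection. Matched pairs of groups give quantum groups \cite{VV}, \cite{BSV}, for which strictly outer actions are constructed in \cite{V}. Matched pairs of groupoids give measured quantum groupoids with a commutative basis \cite{Val2}. The passage to locally compact groups is proposed in \cite{Val1}, and the removal of the condition on the intersection in \cite{Val2}. We carry out both for groups, and we prove a converse.

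Let $G$ be a Polish group, for instance a second countable locally compact one, acting strictly outerly on a factor $P$ (see \ref{so}). Let $H,K$ be {\bf any} two closed locally compact subgroups, and put $S=H\cap K$. We study the inclusion
$$M_0=P\rtimes H\ \subset\ P\otimes B(L^2(H))\ \subset\ M_1=(P\rtimes K)\otimes B(L^2(H))$$
with its natural operator valued weight $T_1$. If $H$ acts integrably, for instance if $H$ is compact, this is $P^H\subset P\rtimes K$ up to tensoring with a type $I$ factor (\ref{integrable}).

We call $H,K$ a {\it relative matched pair} if the subgroup they generate has a locally compact topology, finer than that of $G$, for which $HK$ has a Haar negligible complement.

\medskip
{\bf Theorem A.} {\it The algebra $M_0'\cap M_1$ is the group von Neumann algebra $\cL(S)$, and:

i) $M_0\subset M_1$ has depth two if and only if $kh\in HK$ for almost every $(k,h)\in K\times H$;

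ii) $M_0\subset M_1$ has depth two and $T_1$ is regular if and only if $H,K$ is a relative matched pair.}

\medskip
{\bf Theorem B.} {\it For a relative matched pair, the inclusion $M_0\subset M_1$ gives two measured quantum groupoids in duality. They are isomorphic to the structures $\gG(H,K)$ and $\gG(K,H)$ defined in \ref{coproduct} from the double groupoid of the relations $hk=k'h'$. Their basis is $\cL(S)$, and their algebras are $(L^\infty(K)\rtimes S)\rtimes H$ and $(L^\infty(H)\rtimes S)\rtimes K$. The second one acts on $M_1$, with fixed point algebra $M_0$ and with the basic construction as crossed product.}

\medskip
Every relative matched pair acts strictly outerly on the hyperfinite $II_1$ factor $R$. For finite groups, Theorem B is the main theorem of \cite{Val1}. One would expect the two conditions of Theorem A to be equivalent, and they are when $G$ is a Lie group. In general they are not, and the regularity hypothesis of Enock and Nest cannot be dropped:

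\medskip
{\bf Theorem C.} {\it There is an irreducible depth two inclusion $M_0\subset M_1$ of hyperfinite $II_\infty$ factors, whose derived tower is standard, which has a normal semifinite faithful operator valued weight but no regular one. In particular $M_1$ is not a crossed product of $M_0$ by a locally compact quantum group.}

\medskip
Section 2 recalls what we use about measured quantum groupoids. Section 3 deals only with groups and constructs $\gG(H,K)$. Section 4 proves Theorems A and B, and Section 5 proves Theorem C. Our description of relative commutants by words is a measured version of those in \cite{HS}, \cite{BDG}, and the use of coset representatives follows \cite{Val1}. The example uses the $ax+b$ group over a sparse set of primes, an idea of S.~Baaj, G.~Skandalis and S.~Vaes \cite{BSV}, to which we add one dilation.

In that example $H$ and $K$ are locally compact, but $G$ is only Polish. We do not know whether such an example exists inside a locally compact $G$; by \ref{lie}, $G$ could not be a Lie group and $HK$ would be negligible. We do not treat actions twisted by cocycles.

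\section{Measured quantum groupoids}

\subsection{Conventions}
Von Neumann algebras have separable preduals, locally compact groups are second countable, and n.s.f. means normal semifinite faithful. The regular representations are denoted by $\lambda$ and $\rho$. We refer to \cite{T2} for crossed products, operator valued weights and relative tensor products.

Measure spaces are standard, only their measure class matters, and maps are defined almost everywhere. An isomorphism of measure spaces induces a unitary between the $L^2$ spaces, by transport and multiplication by the square root of the Radon--Nikodym derivative. This is compatible with composition.

Let $S$ be a locally compact group and $N=\cL(S)$. We call an $S$-space {\it principal} if it is isomorphic to $S\times X_0$, with the Haar class on $S$. Let $X,X'$ be principal, and let $X\times_SX'$ be the quotient of $X\times X'$ by the diagonal action. Then $L^2(X')$ is a free left $N$-module, and $L^2(X)$ is a free right $N$-module on which $\lambda_s$ acts as $s^{-1}$. From $L^2(N)\otimes_NL^2(N)=L^2(N)$ one gets
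\begin{equation}\label{fusion}
L^2(X)\otimes_NL^2(X')=L^2(X\times_SX').
\end{equation}
This identification is natural for invariant functions and equivariant isomorphisms. Indeed, in a trivialization these are made of functions on $X_0$, isomorphisms of $X_0$ and measurable families of translations of $S$.

\subsection{Measured quantum groupoids and their actions}
We follow \cite{E2}. A {\it Hopf bimodule} $(N,\cB,\alpha,\beta,\Gamma)$ consists of a faithful representation $\alpha$ and a faithful antirepresentation $\beta$ of $N$ in $\cB$, with commuting ranges, and of a coassociative normal embedding $\Gamma$ of $\cB$ in the fiber product $\cB\,{}_\beta{*}_\alpha\,\cB=(\cB'\otimes_N\cB')'$, such that
$$\Gamma(\alpha(n))=\alpha(n)\otimes_N1,\qquad \Gamma(\beta(n))=1\otimes_N\beta(n).$$
A {\it measured quantum groupoid} is a Hopf bimodule with left and right invariant n.s.f. operator valued weights, and a weight on $N$ which is relatively invariant for them. By an isomorphism we mean an isomorphism of Hopf bimodules.

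An {\it action} on a von Neumann algebra $M$ consists of a faithful antirepresentation $b$ of $N$ in $M$ and an embedding $\ga:M\to M\,{}_b{*}_\alpha\,\cB$ such that
\begin{equation}\label{action}
\ga(b(n))=1\otimes_N\beta(n),\qquad (\ga*\id)\ga=(\id*\Gamma)\ga .
\end{equation}

\subsection{Depth two inclusions}
Let $T_1:M_1\to M_0$ be an n.s.f. operator valued weight. Let $(M_n)$ be the Jones tower, with its canonical operator valued weights $T_n:M_n\to M_{n-1}$. One calls $T_1$ {\it regular} if $T_2$ is semifinite on $M_0'\cap M_2$ and $T_3$ is semifinite on $M_1'\cap M_3$ (\cite{EN} 11.12). For an irreducible inclusion, $T_1$ is unique up to a scalar.

We say that the inclusion has {\it depth two} if the bimodule ${}_{M_0}L^2(M_2)_{M_1}$ is contained in a multiple of ${}_{M_0}L^2(M_1)_{M_1}$. In \cite{EV} one asks instead that the derived tower
$$M_0'\cap M_1\subset M_0'\cap M_2\subset M_0'\cap M_3$$
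be {\it standard}, that is, a basic construction. For a regular $T_1$ this implies our condition (\cite{EV} 4.6). We shall check both conditions for relative matched pairs and for the example of Section 5.

\st{Theorem}\label{EV} (\cite{EV} 4.6, 7.3, 7.5, 7.6 and \cite{E1} 8.2, 8.3; see the summary in \cite{E3}, Section 2)

{\it Suppose that the derived tower is standard, that $T_1$ is regular, and that $M_0'\cap M_1$ has an n.s.f. weight invariant under the modular group $\sigma^{T_1}$.

i) For $n\geq1$, the algebra $M_{n-1}'\cap M_{n+1}$ carries a measured quantum groupoid $\gG_n$, and $\gG_{n+1}$ is the opposite of the dual of $\gG_n$. In particular $\gG_3\cong\gG_1$.

ii) Let $N$ be the opposite algebra of $M_0'\cap M_1$, and let $b:N\to M_1$ be the inclusion. There are a left $N$-module $\mathfrak K$ and a unitary of $M_0$-$M_1$ bimodules
$$U:L^2(M_1)\,{}_b{\otimes}_N\,\mathfrak K\to L^2(M_2),$$
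which identifies $M_3$ with $M_1*_NB(\mathfrak K)$. The algebra of $\gG_2$ is realized on $\mathfrak K$ as the commutant of $M_1'\cap M_3$. The map $\ga(x)=U^*xU$ is an action of $\gG_2$ on $M_1$, with fixed point algebra $M_0$ and crossed product $M_2$.}

\section{Relative matched pairs of locally compact groups}

From now on $G$ is a Polish group, $H$ and $K$ are closed locally compact subgroups, $S=H\cap K$ and $N=\cL(S)$.

\subsection{Relative matched pairs}
Let $m_H,m_K$ be probability measures equivalent to the Haar measures, and put
$$\mu=m_H*m_K,\qquad \check\mu=m_K*m_H .$$
Convolution respects absolute continuity, and inversion reverses the order of the factors in such products, up to equivalence.

\st{Definition}
{\it The subgroups $H,K$ are {\bf almost permutable} if $kh\in HK$ for almost every $(k,h)$. They are a {\bf relative matched pair} if the subgroup $G_0$ they generate has a locally compact group topology, finer than that of $G$, for which $HK$ is conegligible.}

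\st{Lemma}\label{measures}
{\it i) Almost permutability is symmetric in $H,K$. It is equivalent to $\mu*\mu\ll\mu$, and also to $\mu*\mu\sim\mu$.

ii) The following are equivalent:

\quad a) $H,K$ is a relative matched pair;

\quad b) $\mu\sim\check\mu$;

\quad c) $H,K$ are almost permutable, $\mu\ll\mu*m_H$ and $\check\mu\ll\check\mu*m_K$.}

\begin{dm}
The set $HK$ is $\sigma$-compact, and it is a homogeneous space of $H\times K$. So $\mu$ defines the only measure class on $HK$ which is quasi-invariant under $H$ on the left and $K$ on the right. The measure $\mu*\mu=m_H*\check\mu*m_K$ is quasi-invariant in this sense, and it is carried by $HK$ if and only if $\check\mu$ is. This gives the equivalences in i), and inversion gives the symmetry.

If a) holds, the same uniqueness shows that $\mu$ is in the Haar class of $G_0$. This class is invariant under inversion, whence b). Conversely, b) implies that $\mu$ is quasi-invariant under left translation by $H$ and by $K$, hence by $G_0$. Being $\sigma$-compact, $G_0$ is a standard Borel group. By Mackey's theorem (\cite{M} Theorem 7.1), such a group with a quasi-invariant measure has a locally compact topology with the same Borel sets, and the measure is in the Haar class. The Borel homomorphism $G_0\to G$ is continuous, whence a).

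The implication from b) to c) follows from $\check\mu*m_H\sim\check\mu$ and $\mu*m_K\sim\mu$. Suppose c). Inverting the last relation gives $\mu\ll m_K*m_H*m_K$, so by i)
$$\mu\ll\mu*m_H\ll m_K*m_H*m_K*m_H=\check\mu*\check\mu\sim\check\mu .$$
One more inversion gives b).
\end{dm}

\st{Remarks}\label{lie}
i) Almost permutable subgroups are a relative matched pair if $G$ is a real Lie group (possibly discrete), or if $G$ is locally compact and $HK$ is not negligible. In both cases $\mu$ and $\check\mu$ are equivalent to the restrictions to $HK$ and $KH$ of one measure: the Hausdorff measure of dimension $\dim H+\dim K-\dim S$, or the Haar measure. Almost permutability says that these two sets agree almost everywhere.

ii) In a semisimple Lie group, two opposite parabolic subgroups are a relative matched pair, and $S$ is a Levi subgroup. Any factorization $G=HK$ of a countable group is another example; there $N$ may be a $II_1$ factor.

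\subsection{Words and squares}
Put $L_n=H$ for even $n$ and $L_n=K$ for odd $n$. Let
$$Z_n=L_0\times\dots\times L_n,\qquad \cK_n=L^2(Z_n),\qquad p_n(l_0,\dots,l_n)=l_0\cdots l_n\in G .$$
The elements of $Z_n$ are called {\it words}. Let $\mathcal R_n$ be the von Neumann algebra on $\cK_n$ generated by the functions $F\circ p_n$ ($F$ bounded Borel on $G$), the left translations of $l_0$ and the right translations of $l_n$. Put $D_n=\mathcal R_n'$. Then $D_n\otimes1\subset D_{n+1}$.

A {\it corner} of a word is a pair $(u,v)$ of consecutive letters. The group $S$ acts at a corner by $(u,v)\mapsto(us^{-1},sv)$.

\st{Lemma}\label{D1}
{\it The $S$-space $Z_1$ is principal, and $D_1$ is generated by the action of $S$. So $D_1\cong N$.}

\begin{dm}
After inverting the second letter, $Z_1$ is the group $H\times K$, and $S$ acts by right translation as the diagonal subgroup. The algebra $\mathcal R_1$ is generated by $L^\infty((H\times K)/S)$ and the left regular representation. By \cite{T1}, its commutant is generated by the right translations by $S$.
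\end{dm}

Suppose now that $H,K$ are almost permutable. The set of {\it squares} is
$$\T=\{(h_1,k_1,h_2,k_2)\in Z_3\ /\ h_1k_1h_2k_2=e\}.$$
We read squares cyclically. Let $c_0,c_1,c_2,c_3$ be the actions of $S$ at the corners $(k_2,h_1)$, $(h_1,k_1)$, $(k_1,h_2)$, $(h_2,k_2)$.

The map $t\mapsto(k_1,h_2)$ has a conegligible image in $K\times H$, and its fibers are the orbits of $c_0$. So a Borel section identifies $\T$ with $S\times K\times H$. We give $\T$ the product class, which does not depend on the section. Put $\gH=L^2(\T)$; it is a free left $N$-module for $\alpha(\lambda_s)=c_0(s)$.

{\it Inserting} a square at a corner $(u,v)\in H\times K$ of a word means replacing $(u,v)$ by
$$(uh_1,\ k_1,\ h_2,\ k_2v).$$
The result is unchanged if $s\in S$ acts both at the corner $(u,v)$ and by $c_0$ on the square.

\st{Lemma}\label{insertion}
{\it Insertion at a corner $(l_j,l_{j+1})$, with $j$ even, is an isomorphism $Z_n\times_S\T\to Z_{n+2}$. It preserves the product, and commutes with left translation of the first letter and right translation of the last one. In particular $\cK_3=\cK_1\otimes_N\gH$, and
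$$D_3=1\otimes_N\alpha(N)'\cong N\otimes B(L^2(K\times H)).$$}

\begin{dm}
The section identifies $Z_n\times_S\T$ with $Z_n\times K\times H$, and makes $h_1,k_2$ Borel functions of $(k_1,h_2)$. For fixed $(k_1,h_2)$, insertion is a translation in $u$ and in $v$. So it is an isomorphism, by Fubini's theorem, and it has the stated properties. It identifies $\mathcal R_3$ with $\mathcal R_1\otimes1$ on $\cK_1\otimes L^2(K\times H)$, and \ref{D1} gives $D_3$.
\end{dm}

\subsection{The double groupoid and the double crossed products}
Till the end of Section 3, $H,K$ is a relative matched pair. We replace $G$ by $G_0$, which does not change the algebras $D_n$.

Write a square as a relation $hk=k'h'$, with $(h,k,k',h')=(h_1^{-1},k_2^{-1},k_1,h_2)$. As in \cite{Val1}, $\T$ has a horizontal and a vertical product:
\begin{align*}
(a,k',k'',a')\circ(h,k,k',h')&=(ah,k,k'',a'h'),\\
(h,k,k',h')\star(h',l,l',h'')&=(h,kl,k'l',h'').
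\end{align*}
For the horizontal product, $(h,k,k',h')$ is an arrow from $k$ to $k'$. It acts on any word with an inner letter $k$, by the {\it move}
$$(\dots,u,\ k,\ v,\dots)\mapsto(\dots,uh^{-1},\ k',\ h'v,\dots),$$
which preserves the product. A {\it bisection} is a Borel family of arrows $\tau(k)$ with source $k$, whose range map is an automorphism of the measure space $K$. Moving along a bisection, at a given place of a word or a square, defines a unitary.

On $\T$, the moves at $k_1$ and at $k_2$ are the left and right horizontal multiplications. The von Neumann algebra $\cL(\T)$ of the horizontal groupoid is generated on $\gH$ by the functions of $k_1$ and the moves at $k_1$. Exchanging $H$ and $K$ gives the transposed double groupoid $\T'$, whose arrows act by moves at the letters in $H$.

Put $Y=S\backslash K$, and choose a Borel section $r:Y\to K$. The map $Sk\mapsto Hk$ identifies $Y$ with $H\backslash G$ as a measure space, since $\mu$ is in the Haar class. So $H$ acts on $Y$ by $y\mapsto ya^{-1}$. For $s\in S$ and $a\in H$, we shall use two moves:
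\begin{itemize}
\item $v_s$, along the arrows $(s,k,sk,e)$;
\item $w_a$, along the arrows from $s\,r(y)$ to $s\,r(ya^{-1})$ for which $h'=a$.
\end{itemize}
They form commuting representations of $S$ and $H$.

\st{Proposition}\label{groupoid}
{\it i) Cyclic permutation of the letters exchanges the measure classes on squares defined by $H,K$ and by $K,H$. The four actions $c_i$ are principal.

ii) The algebra $\cL(\T)$ is generated by $L^\infty(K)$, the $v_s$ and the $w_a$, and
$$\cL(\T)\cong B(L^2(S))\otimes(L^\infty(Y)\rtimes H)=(L^\infty(K)\rtimes S)\rtimes H.$$
It is in standard form on $\gH$. Its commutant is generated by the functions of $k_2$ and the moves at $k_2$.

iii) The algebra $D_2$ is generated by the functions of $l_1$ and the moves $v_s,w_a$ at $l_1$. The tower $D_1\subset D_2\subset D_3$ is isomorphic to $c_1(S)''\subset\cL(\T)\subset c_0(S)'$, and it is standard.}

\begin{dm}
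For an arrow, write $k=s\,r(y)$. Then $k'=hkh'^{-1}$ is of the form $s'r(yh'^{-1})$, and the arrow is determined by $(s',s,h',y)$. These coordinates identify the horizontal groupoid with the product of the pair groupoid $S\times S$ and the transformation groupoid of $H$ on $Y$.

By definition of the class of $\T$, the pair $(k',h')$ is Haar distributed and $c_0$ translates $s$. Since $H$ preserves the class of $Y$, we get the product class in $(s',s,h',y)$. It is invariant under the horizontal inversion
$$j(h_1,k_1,h_2,k_2)=(h_1^{-1},k_2^{-1},h_2^{-1},k_1^{-1}),$$
and $j$ exchanges $c_0$ and $c_1$. So $(h_2,k_2)$ is Haar distributed and the class is quasi-invariant under $c_1$. This is the class which $K,H$ define on the squares $(k_1,h_2,k_2,h_1)$. Iterating gives i).

In the same coordinates, ii) is the usual standard form of $B(L^2(S))$ and of a crossed product. The modular conjugation $J$ is induced by $j$ and complex conjugation.

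For iii), the map $(l_0,s\,r(y),l_2)\mapsto(s,g,l_2)$, where $g$ is the product of the word, is an isomorphism $Z_2\to S\times G\times H$. In these variables $\mathcal R_2$ is generated by $L^\infty(G)$ and the translations $g\mapsto ag$ and $(g,l_2)\mapsto(ga,l_2a)$, for $a\in H$. Hence
$$D_2=B(L^2(S))\otimes\big(L^\infty(H\backslash G)\otimes B(L^2(H))\big)^H .$$
The fixed point algebra on the right is the crossed product $L^\infty(Y)\rtimes H$. It is generated by the functions of $Hgl_2^{-1}=y$ and by the left translations of $l_2$ with $s,g$ fixed, which are the $w_a$. The first factor is generated by the functions of $s$ and the $v_s$.

Insertion carries a move at $k_1$ in $\T$ to the same move at $l_1$ in $Z_3$. So the isomorphism $D_3\cong c_0(S)'$ of \ref{insertion} sends $D_2$ onto $\cL(\T)$, and $D_1$ onto $c_1(S)''$. Finally $Jc_1(s)J=c_0(s)$, so the tower is standard.
\end{dm}

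\subsection{The coproduct}\label{coproduct}
Let $\cB$ be the algebra $\cL(\T')$, acting on $\gH$ by the functions of $h_1$ and the moves at $h_1$. By \ref{groupoid}, $\cB'$ is generated by the functions of $h_2$ and the moves at $h_2$. So $\cB$ commutes with $c_2$ and $c_3$. It contains the ranges of $\alpha$ and of the antirepresentation $\beta(\lambda_s)=c_1(s^{-1})$.

Let $\mathcal X\subset Z_5$ be the set of {\it hexagons}, the words with product $e$. We give it the class for which the four middle letters are Haar distributed, with the Haar class on the orbits of $S$ at the remaining corner. Inserting a square $t'$ in a square $t$, at the corner $(h_1,k_1)$ or at the corner $(h_2,k_2)$, gives the hexagons
\begin{equation}\label{hexagons}
(h_1h_1',\,k_1',\,h_2',\,k_2'k_1,\,h_2,\,k_2)\quad\text{and}\quad(h_1,\,k_1,\,h_2h_1',\,k_1',\,h_2',\,k_2'k_2).
\end{equation}
As in \ref{insertion}, both maps are isomorphisms $\T\times_S\T\to\mathcal X$. By (\ref{fusion}) they induce unitaries
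$$V_1:\gH\,{}_{c_1}{\otimes}_{c_0}\,\gH\to L^2(\mathcal X),\qquad V_3:\gH\,{}_{c_3}{\otimes}_{c_0}\,\gH\to L^2(\mathcal X).$$
We put
$$W=V_3^*V_1,\qquad \Gamma(x)=W^*(x\otimes_N1)W\quad(x\in\cB),$$
and $\gG(K,H)=(N,\cB,\alpha,\beta,\Gamma)$. Exchanging $H$ and $K$ defines $\gG(H,K)$ on $\cL(\T)$.

\st{Proposition}\label{cut}
{\it The map $\Gamma$ is a normal embedding of $\cB$ in $\cB\,{}_\beta{*}_\alpha\,\cB$, with $\Gamma(\alpha(n))=\alpha(n)\otimes_N1$ and $\Gamma(\beta(n))=1\otimes_N\beta(n)$. Moreover:

i) for $f\in L^\infty(H)$, $\Gamma(f)$ is the function $(t,t')\mapsto f(h_1h_1')$;

ii) the image of the move along a bisection $\tau$ of $\T'$ is obtained by writing $\tau(h_1h_1')=\tau_1\star\tau_2$, where $\tau_1,\tau_2$ have sources $h_1,h_1'$, and moving $t$ by $\tau_1$ and $t'$ by $\tau_2$. This cutting exists almost everywhere and is unique up to $S$.}

\begin{dm}
By the second formula in (\ref{hexagons}), $V_3(x\otimes_N1)V_3^*$ lets a function or a move act at the first letter of the hexagon. Read through $V_1$, this gives i) and the formulas for $\alpha$ and $\beta$. Through $V_1$, the algebras $\cB'\otimes_N1$ and $1\otimes_N\cB'$ act at the fifth and third letters. Moves at different letters in $H$ commute, since they multiply a common neighbor on opposite sides. So $\Gamma(\cB)$ lies in the fiber product.

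Let $\tau(h_1h_1')$ be the relation $k\,h_1h_1'=h'k'$. For fixed $k$, one has $kh_1\in HK$ for almost every $h_1$, because $k\mu\sim\mu$. So almost everywhere $kh_1=a\,l$ with $(a,l)\in H\times K$, unique up to $S$. Then $l\,h_1'=(a^{-1}h')\,k'$, and these two relations are $\tau_1$ and $\tau_2$. They change $k_1$ into $lk_1$ and $k_2'$ into $k_2'l^{-1}$, so $k_2'k_1$ is unchanged. Their effect on the first hexagon in (\ref{hexagons}) is therefore the move by $\tau(h_1h_1')$ at its first letter.
\end{dm}

Coassociativity and the existence of invariant weights will follow from \ref{main}.

\st{Remark}
If $G$ is finite, $\gH\otimes_N\gH$ is the space of $S$-invariant vectors in $\gH\otimes\gH$. The $|S|$ cuttings in ii) produce one $S$-orbit. So for an arrow $\tau$,
$$\Gamma(\tau)=\frac1{|S|}\sum_{\tau_1\star\tau_2=\tau}\tau_1\otimes\tau_2 .$$
This is the coproduct of \cite{Val1}, with the two legs in the other order. Vertical inversion is an automorphism of the algebra which exchanges the two orders.

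\section{The quantum groupoids associated with inclusions of the form $P^H\subset P\rtimes K$}

\subsection{Strictly outer actions}
Let $\theta$ be a continuous action of $G$ on a factor $P$. For a measure space $Z$ and a Borel map $p:Z\to G$, we make $L^2(P)\otimes L^2(Z)$ a $P$-bimodule. The right action is the usual one on $L^2(P)$, and the left action is $\pi_p(x)(z)=\theta_{p(z)}^{-1}(x)$. For a probability measure $\eta$ on $G$ and $p=\id$, we write $\pi_\eta$.

\st{Definition}\label{so}
{\it The action $\theta$ is {\bf strictly outer} if, for every $\eta$,}
\begin{equation}\label{strict}
\pi_\eta(P)'\cap\big(P\otimes B(L^2(G,\eta))\big)=1\otimes L^\infty(G,\eta).
\end{equation}

\st{Lemma}\label{outer}
{\it i) If $G$ is locally compact, this is equivalent to the usual condition $P'\cap(P\rtimes G)=\mathbb C$.

ii) If $G$ has an injective continuous unitary representation, it acts strictly outerly on $R$.

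iii) If $\theta$ is strictly outer, the bimodule maps between the bimodules defined by $p$ and $p'$ are the operators $1\otimes V$ such that $V(F\circ p)=(F\circ p')V$ for all bounded Borel functions $F$ on $G$.}

\begin{dm}
i) By \cite{V}, Section 2, the usual condition is equivalent to (\ref{strict}) for a Haar measure $m$. We pass to any $\eta$ by Fell's absorption argument. Let $X$ be in the left side of (\ref{strict}). On $L^2(P)\otimes L^2(G\times G,\eta\times m)$, with variables $(g,g')$, consider $\tilde X(g')=(\theta_{g'}^{-1}\otimes\id)(X)$. It commutes with the functions $\theta_{gg'}^{-1}(x)$, for $x\in P$. In the variables $(g,gg')$ the measure is again $\eta\times m$, so the Haar case shows that $\tilde X$ commutes with the functions of $gg'$. It also commutes with the functions of $g'$, hence with those of $g$. So $X$ is decomposable, with values in $P\cap P'=\mathbb C$.

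ii) We use the infinite tensor product of \cite{V}. Bogoliubov automorphisms give a faithful continuous action $\theta^0$ on $(R,\mathrm{tr})$. Let $\theta$ be its tensor power on $P=R^{\otimes\mathbb N}\cong R$, and let $x^{(i)}$ be $x\in R$ placed in position $i$. The product of $\pi_\eta(x^{(i)})$ and the right multiplication by $y^{(i)}$ converges weakly, as $i\to\infty$, to the scalar function $g\mapsto\mathrm{tr}(\theta^0_{g^{-1}}(x)y)$. Countably many of these functions separate the points of $G$. So bimodule maps commute with $L^\infty(G,\eta)$, and (\ref{strict}) follows as in i).

iii) Taking commutants in (\ref{strict}) gives
$$\pi_\eta(P)\vee(P'\otimes1)=B(L^2(P))\otimes L^\infty(G,\eta).$$
Apply this to the image $\eta$ of a probability measure on $Z\sqcup Z'$, and pull back to $Z\sqcup Z'$.
\end{dm}

Till the end of this section $\theta$ is strictly outer. By (\ref{strict}), so are its restrictions to $H$ and $K$ in the usual sense.

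\subsection{The Jones tower}
Put $\cK_{-1}=\mathbb C$, and
$$\cH_n=L^2(P)\otimes\cK_n,\qquad P_n=P\otimes B(\cK_n),\qquad M_n=P_{n-1}\rtimes_{\theta\otimes\id}L_n\subset P_n .$$
Here $x\in P_{n-1}$ is identified with the function $l_n\mapsto(\theta_{l_n}^{-1}\otimes\id)(x)$. We get a chain
$$P\subset M_0\subset P_0\subset M_1\subset P_1\subset M_2\subset\cdots,$$
in which $P$ acts on $\cH_n$ by $\pi_{p_n}$. With $Q_n=P\rtimes L_n$, one has $M_n=B(\cK_{n-1})\otimes Q_n$. In particular, $M_1\subset M_2\subset\cdots$ is the chain of the pair $K,H$, tensored with $B(L^2(H))$.

The algebra $M_n$ is the fixed point algebra in $P_n$ of the action $\gamma_l=\theta_l\otimes\Ad\rho_l$ of $L_n$, where $\rho$ translates the last letter. Let $I_n=\int\gamma_l\,dl:P_n\to M_n$, and let $E_n:M_n\to P_{n-1}$ be the dual operator valued weight. Both are n.s.f., and we put
$$T_n=I_{n-1}\circ E_n .$$
By strict outerness, $P_{n-1}\subset M_n$ and $M_n\subset P_n$ are irreducible inclusions of factors.

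\st{Proposition}\label{tower}
{\it i) The sequence $(M_n)$ is the Jones tower of $M_0\subset M_1$, and the $T_n$ are its canonical operator valued weights, up to scalars.

ii) As $M_0$-$M_1$ bimodules, $L^2(M_1)=\cH_1\otimes\overline{\cK_0}$ and $L^2(M_2)=\cH_3\otimes\overline{\cK_0}$. Here $B(\cK_0)$ acts on the right on $\overline{\cK_0}$, and $Q_1=Q_3$ acts on the right in the standard way on $L^2(P)$ and the last letter.

iii) $M_0'\cap M_n=1\otimes D_n$.}

\begin{dm}
Let $u$ be the canonical implementation of $\theta$. On $L^2(P)\otimes L^2(L_n)$, let $C$ be the tensor product of the modular conjugation of $P$ and complex conjugation, and put
$$(\Sigma\xi)(l)=\Delta(l)^{-1/2}u_l^*\,\xi(l^{-1}).$$
Then $\Sigma$ is a self-adjoint unitary commuting with $C$, and $\Sigma(x\otimes1)\Sigma$ is the function $l\mapsto\theta_l^{-1}(x)$. The algebra $Q_n$ is standard on this space, with conjugation $\Sigma C$. Its right action is generated by $P'\otimes1$ and the $u_l\otimes\rho_l$. Therefore
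\begin{equation}\label{standard}
L^2(M_n)=\cH_n\otimes\overline{\cK_{n-1}},
\end{equation}
and the right action of $P_{n-1}$ generates $P'\otimes B(\overline{\cK_{n-1}})$, whose commutant is $P_n$.

Using complex conjugation and $L_{n+1}=L_{n-1}$, write
$$\overline{\cK_{n-1}}=L^2(L_{n+1})\otimes\overline{\cK_{n-2}},\qquad\text{so that}\qquad L^2(M_n)=\cH_{n+1}\otimes\overline{\cK_{n-2}}.$$
An element $y$ of $Q_{n-1}$ acts on the right as $Cy^*C$ on $L^2(P)\otimes L^2(L_{n+1})$. Conjugate by $\Sigma$ in the letter $l_{n+1}$. This turns the right action of $Q_{n-1}$ into the standard right action of $Q_{n+1}$, and the left action of $P_n$ into the embedding $P_n\subset M_{n+1}$. So the commutant of the right action of $M_{n-1}$ is $M_{n+1}$. This proves the first half of i), and also ii).

The operator valued weight dual to $I_{n-1}\circ E_n$ is the composition of the two duals, so it factors through $P_n$. By irreducibility its two factors are multiples of $E_{n+1}$ and $I_n$.

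Finally, on $\cH_n$ the algebra $M_n$ is the commutant of the right action of $Q_n$. So $M_0'\cap M_n$ consists of the $P$-bimodule maps which commute with the left translations of $l_0$ and with the $u_l\otimes\rho_l$. Now iii) follows from \ref{outer} iii).
\end{dm}

\st{Lemma}\label{integrable}
{\it If $H$ acts integrably, then $P^H\subset P\subset P\rtimes K$ and $M_0\subset P_0\subset M_1$ become isomorphic after tensoring with $B(\ell^2)$.}

\begin{dm}
We use Connes' matrix trick. Let $F$ be the fixed point algebra of $\theta\otimes\Ad(1\oplus\rho)$ on $P\otimes B(\mathbb C\oplus L^2(H))$. Its two diagonal corners are $P^H$ and the factor $M_0$. If $\int\theta_h(x^*x)\,dh$ is bounded, the column $h\mapsto\Delta(h)^{-1/2}\theta_h^{-1}(x)$ belongs to $F$. By integrability, the right supports of these columns have supremum $1\in P^H$. So $F$ is a factor.

In $F\otimes B(\ell^2)$ the two diagonal projections are infinite, hence equivalent. This gives a unitary in $P\otimes B(\ell^2,L^2(H)\otimes\ell^2)$ which conjugates $P^H\otimes B(\ell^2)$ onto $M_0\otimes B(\ell^2)$. As its entries lie in $P$, it also conjugates the two larger algebras.
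\end{dm}

\subsection{Depth two and regularity}

\st{Lemma}\label{necessary}
{\it If $T_2$ is semifinite on $M_0'\cap M_2$, then $\mu\ll\mu*m_H$.}

\begin{dm}
Let $\mathfrak n$ be the set of $y\in M_0'\cap M_2$ such that $E_2(y^*y)$ is bounded. Take $x\in M_0'\cap M_2$ with $T_2(x^*x)$ bounded. Then $E_2(x^*x)$ is invariant under the unitaries of $M_0$, and it has no infinite part since $I_1$ is faithful. So it is a positive operator affiliated with $M_0'\cap P_1$. Its spectral projections $e_i$ for the intervals $[0,i]$ increase to $1$, and $xe_i\in\mathfrak n$. Hence $\mathfrak n$ is weakly dense in $M_0'\cap M_2$.

Let $\psi$ be an n.s.f. weight on $P_1$, and let $y\in\mathfrak n$. The map $\Lambda_\psi(z)\mapsto\Lambda_{\psi\circ E_2}(yz)$ extends to a right $P_1$-linear operator $V_y:L^2(P_1)\to L^2(M_2)$, with $V_y^*V_y=E_2(y^*y)$ (\cite{EN} 10.6). It commutes with the left action of $M_0$, because $y$ does. By (\ref{standard}), it comes from a $P$-bimodule map $\cH_1\to\cH_2$. By \ref{outer} iii), it intertwines $F\circ p_1$ and $F\circ p_2$.

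Let $\Omega\subset G$ be a Borel set which is negligible for $\mu*m_H$, the law of $p_2$. Put $q=1_\Omega\circ p_1\in P_1$. Then $V_yq=0$, so $E_2(qy^*yq)=0$ and $yq=0$. By density $q=0$, that is $\mu(\Omega)=0$.
\end{dm}

\st{Proposition}\label{sufficient}
{\it For a relative matched pair, the hypotheses of Theorem \ref{EV} hold.}

\begin{dm}
The derived tower is standard by \ref{tower} iii) and \ref{groupoid} iii).

On $\cK_2=\cK_1\otimes L^2(H)$, the move $w_a$ has the form $w_a^0\otimes\lambda_a$, where $w^0$ is a unitary representation of $H$. Take $f\in C_c(H)$, and $\phi\in C_c(K)$ viewed as a function of $l_1$. The element $x=\big(\int f(a)w_a\,da\big)\phi$ of $D_2$ satisfies
$$E_2(x^*x)=\|f\|_2^2\,|\phi|^2,\qquad T_2(x^*x)=\|f\|_2^2\,\|\phi\|_2^2 .$$
Such elements approximate $1$ strongly, so $T_2$ is semifinite on $M_0'\cap M_2$. The same argument for $K,H$ applies to $T_3$.

The algebra $M_0'\cap M_1$ is generated by the unitaries $v_s=\rho_s\otimes\lambda_s$, and $\Ad v_s$ restricts to $\gamma_s$ on $P_0$. Now $E_1$ commutes with $\Ad v_s$ up to a power of $\Delta_K(s)$, and $I_0$ is invariant under $\gamma_s$ up to a power of $\Delta_H(s)$. So $T_1\circ\Ad v_s=\delta(s)T_1$ for a positive continuous character $\delta$ of $S$. It follows that $\sigma_t^{T_1}$ multiplies $v_s$ by $\delta(s)^{\pm it}$. The Plancherel weight of $S$ is invariant under these automorphisms.
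\end{dm}

\st{Proof of Theorem A}
The first assertion is \ref{tower} iii) together with \ref{D1}.

Suppose that the inclusion has depth two. By \ref{tower} ii), the $P$-bimodule $\cH_3$ embeds in a multiple of $\cH_1$. By \ref{outer} iii), the law $\mu*\mu$ of $p_3$ is absolutely continuous with respect to the law $\mu$ of $p_1$. So $H,K$ are almost permutable, by \ref{measures} i). Conversely, if they are, \ref{insertion} gives a unitary $\cH_1\otimes L^2(K\times H)\to\cH_3$ which intertwines the left action of $M_0$ and the right action of $Q_1$. This proves i).

A relative matched pair is almost permutable, and $T_1$ is then regular by \ref{sufficient}. Conversely, suppose that the inclusion has depth two and $T_1$ is regular. Lemma \ref{necessary}, applied to $H,K$ and to $K,H$, gives $\mu\ll\mu*m_H$ and $\check\mu\ll\check\mu*m_K$. So condition c) of \ref{measures} holds. \qed

\subsection{The co-algebra structures}
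Let $H,K$ be a relative matched pair. We identify $N$ with the opposite of $M_0'\cap M_1$ by $b(\lambda_s)=v_s^*$. Let $U:\cH_1\otimes_N\gH\to\cH_3$ be the unitary given by insertion. For $x\in M_1$ and $n\geq1$, let $x_n$ be $x$ acting on $\cH_n$, and put
$$\ga(x)=U^*x_3U .$$

\st{Lemma}\label{coaction}
{\it The map $\ga$ sends $M_1$ into $M_1\,{}_b{*}_\alpha\,\cB$ and satisfies (\ref{action}). Moreover $U^*(M_1'\cap M_3)U=1\otimes_N\cB'$.}

\begin{dm}
By \ref{tower} iii) and \ref{groupoid} iii), applied to $K,H$, the algebra $M_1'\cap M_3$ is generated by the functions of $l_2$ and the moves at $l_2$. Through $U$ these act at $h_2$, so they generate $1\otimes_N\cB'$. As $\ga(x)$ commutes with this algebra and with the right action of $Q_1$, it lies in the fiber product. The corner $(l_0,l_1)$ of $Z_3$ corresponds to the corner $(h_1,k_1)$ of the inserted square, which gives the first formula in (\ref{action}).

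Let $U_0,U_2:\cH_3\otimes_N\gH\to\cH_5$ be the insertions at the corners $(l_0,l_1)$ and $(l_2,l_3)$. The operator $x_n$ is the function $(\theta_{l_2\cdots l_n}^{-1}\otimes\id)(x)$ of the letters $l_2,\dots,l_n$. The insertion $U_2$ changes neither $l_0,l_1$ nor the product of the other letters. Hence
$$U_2^*x_5U_2=x_3\otimes_N1 .$$
The insertion $U_0$ is $U$ with two more letters carried along, and it acts trivially on $L^2(P)$. The operator $x_5$ is obtained from $x_3$ by applying $\theta^{-1}$ of the product of these two letters. Hence, with $\iota(y)=y_3$,
$$U_0^*x_5U_0=(\iota*\id)\ga(x).$$
The unitaries $U_0(U\otimes_N1)$ and $U_2(U\otimes_N1)$ insert in a word of $Z_1$ the first and the second hexagon of (\ref{hexagons}). So
$$U_0(U\otimes_N1)=U_2(U\otimes_N1)(1\otimes_NW).$$
Conjugating $x_5$ by both sides gives
$$(\ga*\id)\ga(x)=(1\otimes_NW^*)(\ga(x)\otimes_N1)(1\otimes_NW)=(\id*\Gamma)\ga(x).$$
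\end{dm}

\st{Theorem}\label{main}
{\it The measured quantum groupoids $\gG_1$ and $\gG_2$ of the inclusion $M_0\subset M_1$ are isomorphic to $\gG(H,K)$ and $\gG(K,H)$, and the canonical action of $\gG_2$ on $M_1$ is $\ga$.}

\begin{dm}
Theorem \ref{EV} applies by \ref{sufficient}. By \ref{tower} ii), $U\otimes1_{\overline{\cK_0}}$ is a bimodule unitary from $L^2(M_1)\otimes_N\gH$ onto $L^2(M_2)$. The endomorphism algebra of ${}_{M_0}L^2(M_1)_{M_1}$ is $b(N)$. So this unitary and the one of \ref{EV} ii) differ by an $N$-linear unitary $\mathfrak K\to\gH$, which we use as an identification. The canonical action becomes $\ga$. By \ref{coaction}, $\gG_2$ becomes $(N,\cB,\alpha,\beta,\Gamma_0)$, for a coproduct $\Gamma_0$ which satisfies (\ref{action}). It remains to show that $\Gamma_0=\Gamma$.

Since $Z_1$ is principal, $\cH_1=\mathcal E\otimes L^2(N)$ as a right $N$-module, for some Hilbert space $\mathcal E$. Then $\cH_1\otimes_N\gH=\mathcal E\otimes\gH$, the range of $\ga$ lies in $B(\mathcal E)\otimes\cB$, and $\id*\Gamma$ is the ordinary map $\id\otimes\Gamma$; the same holds for $\Gamma_0$. By (\ref{action}), $\Gamma$ and $\Gamma_0$ agree on the slices $(\omega\otimes\id)\ga(x)$, for $\omega\in B(\mathcal E)_*$. They also agree on $\alpha(N)$.

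Let $y\in B(\gH)$ commute with $\alpha(N)$ and with these slices. Then $U(1\otimes_Ny)U^*$ lies in $D_3\subset M_3$ by \ref{insertion}, and it commutes with $M_1$. So $y\in\cB'$ by \ref{coaction}. Thus the slices and $\alpha(N)$ generate $\cB$, and $\Gamma_0=\Gamma$.

The inclusion $M_1\subset M_2$ is that of the pair $K,H$, tensored with a type $I$ factor. So the same proof gives $\gG_3\cong\gG(H,K)$, and $\gG_1\cong\gG_3$ by \ref{EV} i).
\end{dm}

Theorem B follows from \ref{main}, \ref{groupoid} ii) and \ref{EV}. Applying \ref{outer} ii) to the regular representation of $G_0$, we also get a statement in which no action appears.

\st{Corollary}
{\it For every relative matched pair, $\gG(H,K)$ and $\gG(K,H)$ are measured quantum groupoids with basis $\cL(H\cap K)$, and each is the opposite of the dual of the other.}

\section{A depth two inclusion which is not regular}

Let $\mathcal P$ be an infinite set of primes with $\sum_{p\in\mathcal P}1/p<\infty$. Consider the Polish ring $\mathbb V=\prod_{p\in\mathcal P}\mathbb Q_p$ and its element $\varpi=(p)_{p\in\mathcal P}$. Let $\mathbb I$ be the restricted product of the groups $\mathbb Q_p^\times$ with respect to the $\mathbb Z_p^\times$. The locally compact abelian group
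$$A=\varpi^{\mathbb Z}\times\mathbb I$$
embeds continuously in $\mathbb V$. Its image consists of the elements whose coordinates are all nonzero, and all but finitely many of the same valuation.

Let $G=A\ltimes\mathbb V$ be the Polish group of the maps $(m,d):x\mapsto mx+d$. Let $H$ and $K$ be the stabilizers of $0$ and $1$:
$$H=\{h_a=(a,0)\ /\ a\in A\},\qquad K=\{k_c=(c,1-c)\ /\ c\in A\}.$$
They are closed subgroups isomorphic to $A$, and $S=\{e\}$.

\subsection{The measures}

\st{Lemma}\label{example}
{\it The subgroups $H,K$ are almost permutable, but $\mu$ is not absolutely continuous with respect to $\mu*m_H$.}

\begin{dm}
On each coset of $\prod\mathbb Z_p^\times$ in $\mathbb I$, all but finitely many coordinates are uniformly distributed units. Such a unit has a given nonzero residue modulo $p$ with probability $1/(p-1)$. So the Borel--Cantelli lemma gives:

\smallskip
$(*)$ for almost every $a\in\mathbb I$, only finitely many $p$ satisfy $a_p\equiv\pm1\pmod p$.
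\smallskip

We claim that $1-a\in A$ for almost every $a\in A$. Almost surely no coordinate of $1-a$ vanishes. For $a\in\varpi^j\mathbb I$, the valuation of $1-a_p$ equals $\min(j,0)$ for all but finitely many $p$. This is always true if $j\neq0$, and almost surely true if $j=0$, by $(*)$. The claim follows.

An element $g$ of $G$ lies in $HK$ if and only if $g(1)\in A$, and $k_ch_a(1)=1-c(1-a)$. For almost every $a$ one has $1-a\in A$, and then $c(1-a)$ is Haar distributed in $A$ when $c$ is. By the claim again, $k_ch_a\in HK$ almost everywhere.

Next,
\begin{equation}\label{three}
h_ak_ch_{a'}=(aca',\ a(1-c)).
\end{equation}
For almost every fixed $c$, this is Haar distributed in $A\times A$. So $\mu*m_H$ is in the Haar class of $A\times A\subset G$. Let $\Omega$ be the set of $(m,d)\in A\times A$ such that $d/m\in\mathbb I$ and $d_p/m_p\equiv-1\pmod p$ for all but finitely many $p$. By $(*)$, $\Omega$ is negligible for $\mu*m_H$. For $h_ak_c$, however, $d/m=c^{-1}-1$. So $h_ak_c\in\Omega$ for almost every $c$ in the open set $\varpi^{-1}\mathbb I$, and $\mu(\Omega)>0$.
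\end{dm}

\subsection{The inclusion}

\st{Proof of Theorem C}
The regular representations of the groups $\mathbb Q_p^\times\ltimes\mathbb Q_p$ give an injective continuous unitary representation of $G$. By \ref{outer} ii), $G$ acts strictly outerly on $P=R$. Consider
$$M_0=R\rtimes H\ \subset\ M_1=(R\rtimes K)\otimes B(L^2(H)).$$
The group $A$ is abelian and not discrete, so $R\rtimes H$ and $R\rtimes K$ are injective and have infinite semifinite traces. They contain $R$ with trivial relative commutant, so they are factors not of type $I$. Hence $M_0$ and $M_1$ are hyperfinite $II_\infty$ factors.

By Theorem A and \ref{example}, the inclusion is irreducible and has depth two. By \ref{insertion}, $M_0'\cap M_3=D_3$ is a type $I$ factor.

Let us check that the derived tower is standard. By (\ref{three}), $(c,m,d)$ are coordinates on $Z_2\cong A^3$. In these coordinates $\mathcal R_2$ is generated by the functions and the translations of $(m,d)$. So $D_2=B(L^2(A))$, acting on $c$. The functions of $d/m$ commute with $D_2$ and with $\mathcal R_3$, so the commutant of $D_2$ in $D_3$ is infinite dimensional. The derived tower is therefore $\mathbb C\subset B(\ell^2)\otimes1\subset B(\ell^2\otimes\ell^2)$, which is standard.

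By \ref{necessary} and \ref{example}, $T_1$ is not regular. By irreducibility, every n.s.f. operator valued weight from $M_1$ to $M_0$ is a multiple of $T_1$. Finally, the dual operator valued weight of a crossed product by a locally compact quantum group, or by a measured quantum groupoid, is always regular (\cite{E2} 13.10). So $M_1$ is not such a crossed product of $M_0$. \qed

\end{document}
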